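# A short proof of the optimal upper bound for the relaxed area of the vortex map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini, Elshorbagy and Scala bounded the $L^1$-relaxed area of the graph of $x/|x|$ on a disc by the classical area plus the value of a free-boundary Plateau problem. Their proof uses the existence and boundary regularity of a minimizer of that problem, followed by an eight-step construction. We prove the bound directly for every competitor and every radius, using one explicit two-sector map and one mollification. No minimal surface theory is needed.

## 1. Statement and background

Identify $\mathbb R^2$ with $\mathbb C$, fix $l>0$, and let $B_l$ be the open disc of radius $l$ centred at $0$. For maps $v:B_l\to\mathbb R^2$, the graph area and its relaxation are

$$
\mathcal A(v)=\int_{B_l}\sqrt{1+|\nabla v|^2+(\det\nabla v)^2}\,dx,
$$

$$
\overline{\mathcal A}(v)=\inf\Big\{\liminf_{k\to\infty}\mathcal A(v_k):\ v_k\in C^1(B_l;\mathbb R^2),\ v_k\to v\text{ in }L^1\Big\}.
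$$

The vortex map $u(x)=x/|x|$ satisfies

$$
\mathcal A(u)=\int_{B_l}\sqrt{1+|\nabla u|^2}\,dx=2\pi\int_0^l\sqrt{1+t^2}\,dt .
$$

Let $R=(0,2l)\times(-1,1)$, with coordinates $(t,s)$. Put $\varphi(s)=\sqrt{1-s^2}$ for $|s|\le1$ and $\varphi(s)=0$ otherwise. We also regard $\varphi$ as a function of $(t,s)$. For $h:[0,2l]\to[-1,1]$, let $SG_h=\{(t,s)\in R: s<h(t)\}$.

A *competitor* is a pair $(h,\psi)$ in which $h:[0,2l]\to[-1,1]$ is continuous and $\psi\in BV(R)$ vanishes a.e. outside $SG_h$. Write $D\psi=\nabla\psi\,\mathcal L^2+D^{\rm sing}\psi$ for the Lebesgue decomposition, and set

$$
\mathcal F(h,\psi)=\int_{SG_h}\sqrt{1+|\nabla\psi|^2}\,dt\,ds+|D^{\rm sing}\psi|(R)+\int_{\partial R}|\psi-\varphi|\,d\mathcal H^1 .
$$

This is the functional $\mathcal F_{2l}$ of [3, 4].

**Theorem.** *For every $l>0$ and every competitor $(h,\psi)$,*

$$
\overline{\mathcal A}(u)\le \mathcal A(u)+\mathcal F(h,\psi).
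$$

The Theorem gives both forms of the main result of [3], which are Theorems 1.1 and 3.4 in the arXiv version.

**Corollary.** *For every $l>0$,*

$$
\overline{\mathcal A}(u)\le\int_{B_l}\sqrt{1+|\nabla u|^2}\,dx+m,
$$

*where $m$ is either of the following numbers.*

**(a)** *The infimum of $\int_{SG_h}\sqrt{1+|\nabla\psi|^2}$ over all continuous $h:[0,2l]\to[-1,1]$ with $h(0)=h(2l)=1$, and all $\psi\in W^{1,1}(R)$ that equal $\varphi$ on the sides $t=0$, $t=2l$, $s=-1$ and vanish on the graph of $h$.*

**(b)** *The infimum of $\mathcal F(h,\psi)$ over all convex $h:[0,2l]\to[-1,1]$ symmetric about $l$, and all $\psi\in BV(R;[0,1])$ that vanish outside $SG_h$.*

In (a), vanishing on the graph has its usual meaning for Sobolev functions. It holds $\mathcal H^1$-a.e., for the precise representative inside $R$ and for the trace where the graph touches $\partial R$.

### Previous results

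Acerbi and Dal Maso [1] proved that $\overline{\mathcal A}(u)\le\mathcal A(u)+\min\{\pi,2\pi l\}$, with equality for large $l$. Bellettini, Scala and Scianna [8] extended this type of bound to all circle-valued $W^{1,1}$ maps.

The Corollary is due to Bellettini, Elshorbagy and Scala. It appeared in the preprint [6] and was published in [3]. It is optimal by their lower bound [5], which is a separate theorem and is neither used nor reproved here.

Theirs is the only earlier proof I know of. It takes from the 42-page paper [4] the equality of the infima (a) and (b) and the existence of a minimizer. It also takes from [4] the minimizer's interior regularity, continuity up to the boundary, attainment of the boundary data, and strict comparison with the cylinder. The minimizer is then truncated and inserted into an eight-step construction with several transition regions. The degenerate minimizer is treated separately using [1].

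### What is new

The contribution is the proof, which is simpler in two ways.

1. It works with an arbitrary competitor. It therefore uses nothing from [4], no convexity or symmetry of $h$, and no distinction between small and large $l$.
2. The approximating map is given by the single formula (1) on two sectors. Its area is computed by one application of dominated convergence.

Several underlying ideas come from earlier work. Cancelling the degree in a thin sector and unwinding the phase near the origin is from [1]. Filling that sector with the graphs of $\pm\psi$ is from [3]. Parametrized surfaces like those of Section 2 were used for maps with jumps in [7]. The mollification inequality in Section 3 is classical for convex functions of measures; see [10].

Beyond basic real analysis, we use two textbook facts: the gluing formula for $BV$ functions, and the description of $W^{1,1}$ by absolute continuity on lines. Each is stated where it is used.

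## 2. From loops to maps

Lipschitz sequences may be used to bound $\overline{\mathcal A}(u)$. Indeed, a Lipschitz map on $B_l$ can be extended to $\mathbb R^2$ and mollified. The mollified gradients are bounded and converge a.e., so the areas converge. A diagonal argument then replaces a Lipschitz sequence by a smooth one.

Let $Q=[0,l]\times[-\pi,\pi]$. Call a Lipschitz map $H:Q\to\mathbb C$ *admissible* if

$$
H(t,\pm\pi)=-1\ \text{ for all }t,\qquad H(t,\sigma)=e^{i\sigma}\ \text{ for all sufficiently small }t .
$$

Thus $H$ is a family of loops based at $-1$ that starts at the unit circle. The area of the surface $(t,\sigma)\mapsto(t,H(t,\sigma))\in\mathbb R^3$ is

$$
S(H)=\int_Q\sqrt{|H_\sigma|^2+\det(H_t,H_\sigma)^2}\,dt\,d\sigma .
$$

**Lemma 1.** *If $H$ is admissible, then $\overline{\mathcal A}(u)\le\mathcal A(u)+S(H)$.*

*Proof.* Take $0<\varepsilon<\min\{1,l\}$ so small that $H(t,\sigma)=e^{i\sigma}$ for $t\le\varepsilon$. Put $\kappa(t)=\min\{1,t/\varepsilon\}$. For $(t,\sigma)\in Q$ define

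$$
v_\varepsilon\big(te^{i(1-\varepsilon)\sigma}\big)=e^{i\kappa(t)\sigma},
\qquad
v_\varepsilon\big(-te^{-i\varepsilon\sigma}\big)=H\big(t,\kappa(t)\sigma\big).
\tag{1}
$$

The two arguments sweep out complementary sectors of the disc. The sectors meet along the rays $\sigma=\pm\pi$, where both formulas give $e^{\pm i\kappa(t)\pi}$. For $t\le\varepsilon$ both formulas read $e^{it\sigma/\varepsilon}$, and $t\sigma$ is $|x|$ times a Lipschitz function of $x/|x|$. Hence $v_\varepsilon$ is Lipschitz on the whole disc. As $\varepsilon\to0$, the maps $v_\varepsilon$ stay bounded and converge to $u$ off the half-line $(-\infty,0]$. So $v_\varepsilon\to u$ in $L^1$.

On each sector, (1) has the form $v_\varepsilon(\pm te^{ia\sigma})=K(t,\sigma)$, with $a=1-\varepsilon$ or $a=-\varepsilon$. In polar coordinates, the graph area over that sector is

$$
\int_Q\sqrt{a^2t^2\big(1+|K_t|^2\big)+|K_\sigma|^2+\det(K_t,K_\sigma)^2}\,dt\,d\sigma .
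\tag{2}
$$

For $t<\varepsilon$ we have $t|K_t|\le\pi$, $|K_\sigma|\le1$ and $\det(K_t,K_\sigma)=0$. For $t>\varepsilon$, $K$ is one of the fixed Lipschitz maps $e^{i\sigma}$ and $H$. The integrands in (2) are therefore bounded uniformly in $\varepsilon$.

On the first sector $a\to1$, and the integrand tends to $\sqrt{t^2+1}$. On the second sector $a\to0$, and the integrand tends a.e. to that of $S(H)$. By dominated convergence, $\mathcal A(v_\varepsilon)\to\mathcal A(u)+S(H)$. ∎

## 3. From competitors to loops

**Lemma 2.** *For every competitor $(h,\psi)$, we have $\inf\{S(H): H\text{ admissible}\}\le\mathcal F(h,\psi)$.*

*Proof.* Let

$$
f(p)=\sqrt{1+|p|^2}-1=\frac{|p|^2}{1+\sqrt{1+|p|^2}},\qquad p\in\mathbb R^2.
$$

This function is nonnegative, convex and $1$-Lipschitz. The second expression shows that $f(p_1,\lambda p_2)\le\lambda^2f(p)$ for $\lambda\ge1$.

Extend $\psi$ by $\varphi$ outside $R$, and note that $\varphi\in W^{1,1}(\mathbb R)$. By the gluing formula [2, Corollary 3.89], the extension lies in $BV_{\rm loc}(\mathbb R^2)$, and on $\partial R$ its variation measure is $\mathcal H^1$ weighted by the absolute difference of the inner and outer traces. Define

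$$
\mu=f(\nabla\psi)\,\mathcal L^2+|D^{\rm sing}\psi| .
$$

This measure is locally finite and supported in $\{|s|\le1\}$, and

$$
\mathcal F(h,\psi)=\int_0^{2l}(1+h)\,dt+\mu\big([0,2l]\times\mathbb R\big).
$$

After the reflection $t\mapsto2l-t$ if necessary, the left half is the cheaper one, so that

$$
\int_0^{l}(1+h)\,dt+\mu\big([0,l)\times\mathbb R\big)\le\tfrac12\mathcal F(h,\psi).
\tag{3}
$$

Write $R'=(0,l)\times(-1,1)$. Fix a Lipschitz function $g>h$ on $[0,l]$ with $g(0)>1$.

**Step 1: smoothing.** For small $\eta>0$, let $\rho_\eta\ge0$ be a smooth kernel of integral $1$ supported in $(2\eta,3\eta)\times(-\eta,\eta)$. Put

$$
\psi_\eta(t,s)=(\rho_\eta*\psi)\big(t,(1+\eta)s\big).
$$

This function is smooth and vanishes for $|s|\ge1$. For $t\le2\eta$ it equals a function $\varphi_\eta(s)$ obtained by mollifying and dilating $\varphi$. In particular, $\varphi_\eta\to\varphi$ in $W^{1,1}(\mathbb R)$ as $\eta\to0$.

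Let $\chi(t)$ equal $1$ on $[0,\eta]$ and $0$ on $[2\eta,l]$, and be affine in between. On $\overline{R'}$ define

$$
w=\psi_\eta+\chi\,(\varphi-\varphi_\eta).
$$

The compact set $\{(t,s)\in\overline{R'}:s\ge g(t)\}$ lies in the open set $\{0<t<2l,\ s>h(t)\}$, where $\psi=0$ a.e. So for small $\eta$, the function $\psi_\eta$ vanishes on this compact set, and also $g>1$ on $[0,2\eta]$. For such $\eta$,

$$
w=\varphi\ \text{ for }t\le\eta,\qquad w(t,\pm1)=0,\qquad w=0\ \text{ for }s\ge g(t).
\tag{4}
$$

Since $f$ is $1$-Lipschitz and convex, Jensen's inequality gives

$$
f\big(\nabla(\rho_\eta*\psi)\big)\le f(\rho_\eta*\nabla\psi)+\rho_\eta*|D^{\rm sing}\psi|\le\rho_\eta*\mu .
$$

The dilation in $s$ multiplies the integral of $f$ by at most $(1+\eta)^2/(1+\eta)$. The correction $\chi(\varphi-\varphi_\eta)$ adds at most the $L^1$ norm of its gradient. Hence

$$
\int_{R'}f(\nabla w)\le(1+\eta)\,\mu\big((-3\eta,l)\times\mathbb R\big)+\|\varphi-\varphi_\eta\|_{L^1}+2\eta\,\|\varphi'-\varphi_\eta'\|_{L^1}.
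\tag{5}
$$

The right side tends to $\mu([0,l)\times\mathbb R)$ as $\eta\to0$.

**Step 2: the loops.** On $Q$ define

$$
H(t,\sigma)=\min\{\cos\sigma,\,g(t)\}+i\,\operatorname{sgn}(\sigma)\,w(t,\cos\sigma).
$$

The function $w(t,\cos\sigma)$ is Lipschitz because $\varphi(\cos\sigma)=|\sin\sigma|$, and it vanishes at $\sigma=0$. So $H$ is Lipschitz. By (4) and $g>-1$, we have $H(t,\pm\pi)=-1$. For $t\le\eta$ we have $g>1$ and $w=\varphi$, so $H=e^{i\sigma}$. Thus $H$ is admissible.

Where $\cos\sigma\ge g(t)$, (4) gives $H=g(t)$. Hence $H_\sigma=0$ a.e. there, and this set contributes nothing to $S(H)$. Elsewhere, with $\pm$ the sign of $\sigma$,

$$
H_t=\pm i\,w_t,\qquad H_\sigma=-\sin\sigma\,(1\pm i\,w_s),
$$

so the integrand of $S(H)$ is $|\sin\sigma|\sqrt{1+|\nabla w|^2}$. Substituting $s=\cos\sigma$ on each half of $Q$ gives

$$
S(H)=2\int_{R'\cap\{s<g(t)\}}\sqrt{1+|\nabla w|^2}\ \le\ 2\int_0^l(1+g)\,dt+2\int_{R'}f(\nabla w).
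$$

Letting $\eta\to0$ and using (5), we obtain

$$
\inf_H S(H)\le2\int_0^l(1+g)\,dt+2\mu\big([0,l)\times\mathbb R\big).
$$

Finally, $\int_0^l g$ can be made arbitrarily close to $\int_0^l h$: approximate $h$ uniformly from above and add a narrow spike at $0$. The lemma now follows from (3). ∎

Lemmas 1 and 2 together prove the Theorem.

## 4. Proof of the Corollary

It remains to check that the pairs in (a) and (b) give competitors with the same cost.

**(b)** A bounded convex function on $[0,2l]$ becomes continuous after its two endpoint values are adjusted. This changes neither $SG_h$ nor $\mathcal F$, so the Theorem applies.

**(a)** Put $\tilde\psi=\psi\mathbf 1_{SG_h}$. We use the following fact [9, §4.9.2]. The precise representative of a $W^{1,1}$ function is locally absolutely continuous on almost every line parallel to an axis. Conversely, an integrable function with this property and with integrable partial derivatives lies in $W^{1,1}$.

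Almost every such line misses the $\mathcal H^1$-null part of the graph of $h$ where $\psi\ne0$. On such a line, $\psi$ vanishes at each endpoint in $R$ of the open intervals cut out by $SG_h$. Summing the fundamental theorem of calculus over these intervals shows that $\tilde\psi$ is locally absolutely continuous on the line, with derivative $\mathbf 1_{SG_h}$ times that of $\psi$. Hence $\tilde\psi\in W^{1,1}(R)$ and $\nabla\tilde\psi=\mathbf 1_{SG_h}\nabla\psi$.

The trace of $\tilde\psi$ equals $\varphi$ a.e. on $\partial R$:

- Near each non-corner point of the vertical sides, $\tilde\psi=\psi$, because $h$ is continuous and $h(0)=h(2l)=1$.
- Near each point of the top side with $h(t)<1$, we have $\tilde\psi=0$.
- On the rest of the top side and on the bottom side, $\psi$ has zero trace, and $|\tilde\psi|\le|\psi|$.

So $(h,\tilde\psi)$ is a competitor with $\mathcal F(h,\tilde\psi)=\int_{SG_h}\sqrt{1+|\nabla\psi|^2}$. Apply the Theorem and take the infimum. ∎

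**Remark.** The two bounds of [1] are special cases of the Theorem, since $\mathcal F(-1,0)=\pi$ and $\mathcal F(1,\varphi)=2\pi l$.
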